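\documentclass{article}
\usepackage{amsmath,amssymb}
\def\dt{\partial}
\def\e{\epsilon}
\def\V{\mathcal{V}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\R{\mathcal{R}}
\def\L{\mathcal{L}}
\def\XX{\mathbb{X}}
\def\WW{\mathbb{W}}
\def\LL{\mathbb{L}}

\begin{document}
\title{Exceptional Field Theory for $E_{6(6)}$ supergravity\\ to all orders in fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supersymmetric Lagrangian of $E_{6(6)}$ Exceptional Field Theory has so far been established only to quadratic order in the fermions. Here it is completed. The higher order fermion terms of ungauged five-dimensional maximal supergravity, taken without change, are shown to give an exactly supersymmetric action for every solution of the section constraint. The completion is unique, and the higher order cancellations hold even without the section constraint. The proof uses a Ward identity for external diffeomorphisms, which reduces the problem to a statement about free fields.
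\end{abstract}

\section{Introduction}

\subsection{Dualities and fermions}

The $E_{d(d)}$ symmetries that Cremmer and Julia found in toroidal reductions of eleven-dimensional supergravity \cite{CJ} can be made manifest before any reduction. This is achieved by Exceptional Field Theory (EFT) \cite{HS}, which builds on exceptional generalised geometry \cite{Hull,CSW1,BCKT} and contains both the eleven-dimensional and the Type IIB theory. Fermions were included in \cite{CSW2} for the internal sector, in \cite{GGHNS} for the full $E_{7(7)}$ theory, in \cite{MS,M} for $E_{6(6)}$ and in \cite{BS} for $E_{8(8)}$. These works establish supersymmetry to lowest order in the fermions.

For $E_{6(6)}$, Baguet, Hohm and Samtleben \cite{BHS} state the expectation that the missing quartic terms are those of Cremmer's five-dimensional theory \cite{Cremmer}. Since quartic terms carry no derivatives, this is the natural candidate. The question is whether it works. The variation of the action contains terms cubic in the fermions with one internal derivative. These have no five-dimensional counterpart, and no free coefficient is left to cancel them.

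The closest earlier result is the superspace formulation of the $E_{7(7)}$ theory by Butter, Samtleben and Sezgin \cite{BSS}, which includes the higher order fermion terms but is on shell. Complete actions are known for the T-duality groups \cite{JLPS,KSV}. In four-dimensional gauged supergravity the quartic terms were argued to be independent of the gauging \cite{dWST4}, but there the fermions carry no internal derivatives. To our knowledge no EFT action has been shown to be supersymmetric beyond lowest order.

In this note we prove the expectation of \cite{BHS} for the off-shell action. The idea that diffeomorphisms depending on the internal coordinates tie internal couplings to external ones is due to Hohm and Samtleben \cite{HS}, who used it for the bosons. We apply it to the possible violation of supersymmetry. For this we view EFT as a deformation of the five-dimensional theory, in the spirit of \cite{BH}, and use a two-form on field space similar to that of the covariant phase space formalism \cite{LW}.

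\subsection{Basic conventions}

We follow the conventions of \cite{MS}. The indices $\mu,\nu$ and $a,b$ are curved and flat five-dimensional ones, $M,N$ label the $\mathbf{27}$ of $E_{6(6)}$, and $i,j$ label the $\mathbf 8$ of $USp(8)$. Double brackets project on the antisymmetric $\Omega$-traceless part. The signature is mostly plus, and $\gamma_p\equiv p_a\gamma^a$. The fields are
\begin{equation}
\phi=\big(e_\mu{}^a,\ \V_M{}^{ij},\ A_\mu{}^M,\ B_{\mu\nu M},\ f\big),\qquad f=(\psi_a^i,\chi^{ijk})\in\WW .
\end{equation}
Note that $f$ contains the gravitino with a flat index. Fields take values in a Grassmann algebra and all variations are even. A homogeneous polynomial in $f$ is identified with a totally antisymmetric multilinear form on $\WW$, which we complexify when convenient.

We assign dimension $0$ to the bosons, $\frac12$ to $f$, $-\frac12$ to the supersymmetry parameter $\e$, and $1$ to any derivative. The Lagrangian has dimension $2$. Subscripts on $S$, $\L$ and $\delta$ count fermion fields. Equalities between actions are understood up to total derivatives.

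\subsection{Extended geometry}

The fields depend on $x^\mu$ and on coordinates $\XX^M$, subject to the section constraint
\begin{equation}\label{section}
d^{MNK}\dt_N\otimes\dt_K=0 .
\end{equation}
Internal diffeomorphisms act by the generalised Lie derivative
\begin{equation}
\LL_\Lambda T^M=\Lambda^N\dt_NT^M-6\,\mathbb P^M{}_N{}^K{}_L\,\dt_K\Lambda^L\,T^N+w\,\dt_N\Lambda^N\,T^M .
\end{equation}
The weights $w$ of $e_\mu{}^a,\V,A,B,f,\e$ are $\frac13,0,\frac13,\frac23,-\frac16,\frac16$ respectively.

Call a covector $n_M$ null if $d^{MNK}n_Nn_K=0$. Fields that depend on $\XX$ only through $y=n_M\XX^M$, with $n$ null, obey \eqref{section}. The null covectors span a non-zero invariant subspace of an irreducible representation, and so they span the whole $27$-dimensional space.

\section{$E_{6(6)}$ covariant exceptional field theory}

\subsection{Covariant derivative and tensor hierarchy}

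External derivatives appear as $D_\mu=\dt_\mu-\LL_{A_\mu}$, and the vector field strength is
\begin{equation}
\F_{\mu\nu}^M=2\dt_{[\mu}A_{\nu]}^M-[A_\mu,A_\nu]_E^M+10\,d^{MNK}\dt_KB_{\mu\nu N}.
\end{equation}
The field strength of the two-form is $\mathcal H_{\mu\nu\rho M}=3D_{[\mu}B_{\nu\rho]M}+\dots$, with the Chern--Simons terms given in \cite{HS}. With $\Delta B_{\mu\nu M}=\delta B_{\mu\nu M}+d_{MKL}A_{[\mu}^K\delta A_{\nu]}^L$, a general variation of $A$ and $B$ gives
\begin{equation}\label{varF}
\delta D_\mu=-\LL_{\delta A_\mu},\qquad
\delta\F_{\mu\nu}^M=2D_{[\mu}\delta A_{\nu]}^M+10\,d^{MNK}\dt_K\Delta B_{\mu\nu N}.
\end{equation}
By \emph{gauge transformations} $\delta_g$ we mean internal diffeomorphisms, tensor gauge transformations, and local $SO(1,4)\times USp(8)$ rotations.

\subsection{Connections and the quadratic Lagrangian}

The derivatives $\D_\mu$ and $\nabla_M$ contain the torsion-free $SO(1,4)$ and $USp(8)$ connections of \cite{MS}. These are linear in $D_\mu(e,\V)$ and in $\dt_M(e,\V)$ respectively. In $\nabla^\pm_M$ the connection $\omega_M{}^{ab}$ is shifted by $\pm\frac12\mathcal M_{MN}\F^{abN}$. The coset part of $\V^{-1}D_\mu\V$ is $P_\mu^{ijkl}$. The known terms of the Lagrangian are
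\begin{equation}\label{L02}
\begin{aligned}
e^{-1}\L_0={}&\widehat R-\tfrac14\mathcal M_{MN}\F_{\mu\nu}^M\F^{\mu\nu N}-\tfrac16|P_\mu^{ijkl}|^2+e^{-1}\L_{\rm top}-V(\mathcal M,g),\\
e^{-1}\L_2={}&-\bar\psi_{\mu i}\gamma^{\mu\nu\rho}\D_\nu\psi_\rho^i+2\sqrt2\,i\,\V_{ij}{}^M\Omega^{ik}\bar\psi_{\mu k}\gamma^{[\mu}\nabla^+_M(\gamma^{\nu]}\psi_\nu^j)\\
&-\tfrac43\bar\chi_{ijk}\gamma^\mu\D_\mu\chi^{ijk}+8\sqrt2\,i\,\V_{mn}{}^M\Omega^{np}\bar\chi_{pkl}\nabla^+_M\chi^{mkl}\\
&+\tfrac{4i}3P_\mu^{ijkl}\bar\chi_{ijk}\gamma^\nu\gamma^\mu\psi_\nu^m\Omega_{lm}+4\sqrt2\,\V^{ijM}\bar\chi_{ijk}\gamma^\mu\nabla^-_M\psi_\mu^k .
\end{aligned}
\end{equation}
Here and in \eqref{susy} the coefficients are those of \cite{MS,BHS}. Only the form of these expressions will be used.

The variation of the action with respect to $B$ is a non-zero constant times \cite{HS,BHS}
\begin{equation}\label{dual}
\begin{gathered}
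\int\delta B_{\mu\nu M}\,d^{MNK}\dt_N\E_K^{\mu\nu},\\
\E_M^{\mu\nu}=e\mathcal M_{MN}\F^{\mu\nu N}-2\frac{\dt\L_2}{\dt\F_{\mu\nu}^M}+\frac{\sqrt{10}}6\varepsilon^{\mu\nu\rho\sigma\tau}\mathcal H_{\rho\sigma\tau M}.
\end{gathered}
\end{equation}
For $\dt_M=0$ the two-form drops out of the action, and the vector field equation reads $\dt_\nu\E_M^{\mu\nu}=0$.

\section{Supersymmetry transformations}

The lowest order transformations are
\begin{equation}\label{susy}
\begin{aligned}
\delta_0\psi_\mu^i&=\D_\mu\e^i-i\sqrt2\,\V^{ijM}\Big(\nabla_M^-(\gamma_\mu\e^k)-\tfrac13\gamma_\mu\nabla^-_M\e^k\Big)\Omega_{jk},\\
\delta_0\chi^{ijk}&=\tfrac i2P_\mu^{ijkl}\Omega_{lm}\gamma^\mu\e^m+\tfrac3{\sqrt2}\V^{M[\![ij}\nabla_M^-\e^{k]\!]},\\
\delta_1e_\mu{}^a&=\tfrac12\bar\e_i\gamma^a\psi_\mu^i,\qquad
\delta_1\V_M{}^{ij}=4i\,\Omega^{im}\Omega^{jn}\V_M{}^{kl}\Omega_{p[\![k}\bar\chi_{lmn]\!]}\e^p,\\
\delta_1A_\mu^M&=\sqrt2\big(i\Omega^{ik}\bar\e_k\psi_\mu^j+\bar\e_k\gamma_\mu\chi^{ijk}\big)\V_{ij}{}^M,
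\end{aligned}
\end{equation}
together with the variation $\Delta_1B$ of \cite{MS}, which is bilinear in $\e$ and $f$ and algebraic in $e$ and $\V$.

Write $\Phi=(P,\F)$. For $\dt_M=0$ the second line of \eqref{susy} becomes
\begin{equation}\label{Phi}
\delta_0\chi^{ijk}=(\Phi\cdot\e)^{ijk}\equiv\tfrac i2P_\mu^{ijkl}\Omega_{lm}\gamma^\mu\e^m+\kappa\,\F_{\mu\nu}^{[\![ij}\gamma^{\mu\nu}\e^{k]\!]},\qquad\kappa\ne0 .
\end{equation}
Each of the two terms is a non-zero equivariant map into the irreducible representation $(\mathbf4,\mathbf{48})$. Hence the values of either term alone span the space of all $\chi$.

We rely on three published results.
\begin{itemize}
\item[(I)] \cite{HS} Under \eqref{section}, $S_0$ is invariant under external diffeomorphisms with parameter $\xi^\mu(x,\XX)$. They act as $\delta e_\mu{}^a=\xi^\nu D_\nu e_\mu{}^a+D_\mu\xi^\nu e_\nu{}^a$, $\delta\mathcal M=\xi^\mu D_\mu\mathcal M$ and $\delta A_\mu^M=\xi^\nu\F_{\nu\mu}^M+\mathcal M^{MN}g_{\mu\nu}\dt_N\xi^\nu$, with a suitable local $\delta B$.
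\item[(II)] \cite{MS} Under \eqref{section}, $S_0$ and $S_2$ are gauge invariant, the transformations \eqref{susy} are gauge covariant, and $\delta_1S_0+\delta_0S_2=0$.
\item[(III)] \cite{Cremmer} For $\dt_M=0$, \eqref{L02} and \eqref{susy} are the leading terms of ungauged maximal supergravity. That theory is exactly supersymmetric. In second order form its remaining terms are
\begin{equation}\label{L4}
\L_4=e\,L_4(f,f,f,f),\qquad\delta_2f=C(\e;f,f),
\end{equation}
where $L_4$ and $C$ are constant $SO(1,4)\times USp(8)$ invariant tensors.
\end{itemize}
The weight of $\L_4$ is $\frac53-\frac46=1$ and that of $\delta_2f$ is $\frac16-\frac26=-\frac16$. Both are therefore gauge covariant in EFT as they stand. The complete transformations are defined as $\delta=\delta_0+\delta_1+\delta_2$, with no correction for any boson.

\section{Invariant Lagrangian}

The main result is the following.

\medskip
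\noindent\emph{Let $\L=\L_0+\L_2+\L_4$, with $\L_4$ and $\delta_2$ taken unchanged from \eqref{L4}. Then}
\begin{equation}\label{main}
\delta_1S_2+\delta_2S_2+\delta_0S_4=0,\qquad\delta_1S_4+\delta_2S_4=0
\end{equation}
\emph{for arbitrary dependence of the fields and of $\e$ on all the coordinates $\XX^M$. Together with (II) this gives $\delta S=0$ for every solution of the section constraint. No other choice of $L_4$ and $C$ has this property, even if they are allowed to be arbitrary functions of $\V$.}

\subsection{The remaining variation}

The second identity in \eqref{main} contains no derivatives and involves only $e,\V,f,\e$. It is the same identity as in five dimensions, and holds by (III).

Every term of the first identity contains exactly one derivative. Once this derivative is moved off $\e$, the integrand is linear in the first derivatives of the fields. Null covectors span, so it suffices to consider dependence on $x$ and $y=n_M\XX^M$ for an arbitrary null $n$. We do so from now on, and denote $\dt_y$ by a prime.

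The fields $A$ and $B$ enter $\L_2$ and $\delta_0$ only through $D_\mu$ and $\F$. By \eqref{varF} the cubic variation then splits into two parts. The first is the five-dimensional expression with $\dt_\mu$ replaced by $D_\mu$ and the abelian field strength replaced by $\F$. By (III) it equals $D_\mu j^\mu$, where $j^\mu$ is algebraic in $e,\V,f,\e$ and has weight one, so it is a total derivative. The second part is linear in $e',\V',f',\e'$ and contains neither $A$ nor $B$. Integrating $\e'$ by parts and using (II), we obtain for the full variation
\begin{equation}\label{rem}
\begin{gathered}
\delta S=\int dy\,\R_\e(\phi'),\\
\R_\e(v)=\int d^5x\,e\Big[T(\e;f,f;v_f)+U^a{}_b(\e;f,f,f)\,e_a{}^\mu v_\mu{}^b+Z(\e;f,f,f;v_\V)\Big].
\end{gathered}
\end{equation}
Here $v$ is a variation of the fields, and $v_f$, $v_\mu{}^b$, $v_\V\in\mathfrak e_{6(6)}$ are its components along $f$, $e$, $\V$. The forms $T,U,Z$ are Lorentz covariant and depend on $\V$ and $n$. We must show that they vanish.

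The variation $\delta S$ is invariant under $y$-dependent rotations $\sigma\in\mathfrak{so}(1,4)\oplus\mathfrak{usp}(8)$. The terms with $\sigma'$ must cancel, so
\begin{equation}\label{cov}
\R_\e(\delta_\sigma\phi)=0 .
\end{equation}

\subsection{Ward identity}

Expand in the number of $y$-derivatives, $S=S^{(0)}+S^{(1)}+S^{(2)}$ and $\delta=\delta^{(0)}+\delta^{(1)}$. The term $S^{(0)}$ is the complete five-dimensional action, with $y$ as a parameter. Denote its Euler--Lagrange expressions by $E$, and write $\delta_\e$ for $\delta^{(0)}$. By a \emph{solution} we mean a five-dimensional configuration with $E=0$ and arbitrary $B$.

The next term has the form $S^{(1)}=\int dy\,\alpha(\phi')$, where $\alpha(v)$ is the integral over $x$ of a local expression linear in $v$. Thus $\alpha$ is a one-form on the space of five-dimensional fields. Its exterior derivative
\begin{equation}
\varpi(u,v)=(\dt_u\alpha)(v)-(\dt_v\alpha)(u)
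\end{equation}
is well defined when $u$ or $v$ has compact support. Integration by parts in $y$ gives $\delta S^{(1)}=\int dy\,\varpi(\delta\phi,\phi')$ for any variation.

Take the supersymmetry parameter to be $\rho(y)\e(x)$, with both factors of compact support. The terms of \eqref{rem} with one $y$-derivative read
\begin{equation}
\int dy\,\Big[\rho\,\varpi(\delta_\e\phi,\phi')+\int d^5x\,E\cdot\delta^{(1)}\phi\Big]=\int dy\,\rho\,\R_\e(\phi').
\end{equation}
After the arbitrary function $\rho$ is removed, the second term is linear in $E$ and $E'$. Insert the configuration $\phi+yv$, where $\phi$ is a solution and $v$ solves the equations linearised around $\phi$. At $y=0$ both $E$ and $E'$ vanish. The same argument applies to the gauge symmetries, which are exact. Hence
\begin{equation}\label{kernel}
\varpi(\delta_\e\phi,v)=\R_\e(v),\qquad\varpi(\delta_g\phi,v)=0,
\end{equation}
where $\delta_g$ is also taken at zeroth order.

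If $u$ is a compactly supported variation of $B$ alone, \eqref{dual} gives
\begin{equation}\label{Bvar}
\varpi(u,v)\propto\int d^5x\,u_{\mu\nu M}\,d^{MNK}n_N\,\dt_v\E_K^{\mu\nu}.
\end{equation}
Such a $u$ solves the linearised equations, and $\R_\e(u)=0$. So \eqref{kernel} implies $d^{MNK}n_N\delta_\e\E_K=0$ for all null $n$, that is
\begin{equation}\label{dE}
\delta_\e\E=0\quad\text{on solutions.}
\end{equation}

Let $L_\xi$ be the ordinary Lie derivative along a compactly supported $\xi^\mu(x)$, and define the local operator $O_\mu$ by
\begin{equation}
I_\xi\equiv\alpha(L_\xi\phi)=\int d^5x\,\xi^\mu O_\mu .
\end{equation}
The one-form $\alpha$ is invariant under five-dimensional diffeomorphisms, which means $(\dt_{L_\xi\phi}\alpha)(v)+\alpha(L_\xi v)=0$. Therefore $O_\mu$ is a covector density, and for every $v$
\begin{equation}\label{cartan}
\dt_vI_\xi=(\dt_v\alpha)(L_\xi\phi)+\alpha(L_\xi v)=\varpi(v,L_\xi\phi).
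\end{equation}
Since $L_\xi\phi$ solves the linearised equations, \eqref{kernel} and \eqref{cartan} give on every solution
\begin{equation}\label{ward}
\boxed{\ \delta_\e I_\xi=\R_\e(L_\xi\phi),\qquad\delta_gI_\xi=0 .\ }
\end{equation}
These are identities in the ungauged theory, in which $y$ no longer appears.

\subsection{Perturbative solutions}

Let $\Sigma$ be the set of formal series $\phi=\phi_0+\lambda\phi_1+\lambda^2\phi_2+\dots$, with smooth coefficients on $\mathbb R^{1,4}$, that solve $E=0$ and $\E=0$. Here $\phi_0$ is the flat vacuum with an arbitrary constant value of $\V$.

Every solution of the free equations occurs as $\phi_1$. Indeed, at order $\lambda^k$ one has to solve the free equations for $\phi_k$ with sources built from lower orders. The Noether identities of $S^{(0)}$ make these sources conserved, and the free massless equations of spin at most two are solvable on Minkowski space for any smooth conserved source. Finally $\dt_\nu\E^{\mu\nu}=0$, so by the Poincar\'e lemma $B$ can be chosen to give $\E=0$.

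Gauge transformations and diffeomorphisms with parameters of order $\lambda$ preserve $\Sigma$. By \eqref{dE}, so does supersymmetry. In \eqref{ward} we may therefore replace $O_\mu$ by any expression that agrees with it on $\Sigma$.

The free fermion equation is $K^a\dt_af=0$, where
\begin{equation}
K(p)f\equiv p_aK^af=\big(\gamma^{abc}p_b\psi_c,\ \gamma_p\chi\big).
\end{equation}
Polynomial free solutions realise at a given point arbitrary values of $\Phi$ and $f$. They also realise all values of $\dt f$, $\dt\Phi$ and the Riemann tensor that are allowed by the free equations and Bianchi identities.

We shall take $\e$ to be constant or linear on the support of $\xi$. In the resulting equations $\Phi$ and $f$ stand for their terms of order $\lambda$. At order $\lambda^0$ the only variation is $\delta_\e\psi_a=\dt_a\e$, and at order $\lambda$ we have $\delta_\e\chi=\Phi\cdot\e$. The right hand side $\R_\e(L_\xi\phi)$ starts at order $\lambda^3$, with a term cubic in the fermions.

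\subsection{Structure of the operator $O_\mu$}

By \eqref{ward}, $O_\mu$ is gauge invariant on $\Sigma$. Evaluate it at a point in normal coordinates, with radial gauge for $A$, $B$ and the connections. It then becomes a polynomial in covariant quantities, with coefficients depending on $\V$. Eliminate $\mathcal H$ by $\E=0$. Since $O_\mu$ has dimension two, on $\Sigma$ we find, with the index $\mu$ suppressed,
\begin{equation}\label{O}
e^{-1}O=o_1(\D\Phi,{\rm Riem})+o_2(\Phi,\Phi)+o_3(f,\D f)+o_4(\Phi;f,f)+o_5(f,f,f,f),
\end{equation}
where $o_1$ is linear and the other terms are multilinear. We now remove all terms but the last. Each step holds for every vacuum value of $\V$.

\paragraph{Bosonic terms.}
Take $\phi\in\Sigma$ with $f=0$, and $v=\lambda\dt_\lambda\phi$. This $v$ solves the linearised equations and obeys $\dt_v\E=0$. The argument that led to \eqref{kernel}, applied to (I), gives $\varpi(\delta_\xi\phi,v)=0$, where $\delta_\xi$ is the zeroth order part of the transformation in (I). Now $\delta_\xi\phi$ differs from $L_\xi\phi$ by a gauge transformation and a variation of $B$. Neither contributes, by \eqref{kernel} and \eqref{Bvar}. So \eqref{cartan} gives $\lambda\dt_\lambda I_\xi=0$. As $I_\xi$ vanishes in the vacuum, $O=0$ on all bosonic members of $\Sigma$.

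At order $\lambda$ this says that $o_1$ is a combination of the free equations and Bianchi identities. Their non-linear versions allow us to absorb $o_1$ into the other terms of \eqref{O}. Order $\lambda^2$ then gives $o_2=0$.

\paragraph{The term $o_3$.}
For linear $\e$, order $\lambda$ of \eqref{ward} gives $o_3(g,\dt f)=0$ with $g=(\dt_a\e,0)$. Next take $\e$ constant, and let the bosonic part of $\phi_1$ consist of scalars with constant $P_\mu$. At order $\lambda$ the variation of $f$ is then the constant $g=(0,P\cdot\e)$, and order $\lambda^2$ of \eqref{ward} gives $o_3(g,\dt f)=0$ again.

These two kinds of $g$ span $\WW$. Hence $o_3(g,\dt f)$ vanishes for all $g$ whenever $K^a\dt_af=0$, and so it is a linear combination of the components of $K^a\dt_af$. The non-linear fermion equation now allows us to absorb $o_3$ into $o_4$ and $o_5$.

\paragraph{The term $o_4$.}
For linear $\e$, order $\lambda^2$ shows that $o_4$ does not contain $\psi_a$. For constant $\e$, the terms of order $\lambda^3$ linear in the fermions give $o_4(\Phi;\chi,\Phi\cdot\e)=0$. Polarising in $\Phi$,
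\begin{equation}\label{pol}
o_4(\hat\Phi;\chi,\Phi\cdot\e)+o_4(\Phi;\chi,\hat\Phi\cdot\e)=0 .
\end{equation}
As in supersymmetric Ward identities for amplitudes \cite{GP}, we use that a plane wave preserves half of the supersymmetry. Let $k$ be a null vector. Let $\hat\Phi$ be either $P_\mu=k_\mu\varphi$, or $\F_{\mu\nu}=k_{[\mu}\zeta_{\nu]}\varphi$ with $k\cdot\zeta=0$, where $\varphi$ carries the $USp(8)$ indices. If $\gamma_k\e=0$, then $\hat\Phi\cdot\e=0$ by \eqref{Phi}, and \eqref{pol} reduces to its first term.

The values $P\cdot\e$ with $\gamma_k\e=0$ still span all $\chi$, because $P_\mu$ is arbitrary and the spaces $\gamma^\mu\ker\gamma_k$ span all Lorentz spinors. Thus $o_4(\hat\Phi;\cdot,\cdot)=0$. By Lorentz irreducibility the $\hat\Phi$ of this kind span all $\Phi$, and so $o_4=0$.

\medskip
We conclude that on $\Sigma$
\begin{equation}\label{O5}
O_\mu=e\,o_{5\,\mu}(f,f,f,f).
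\end{equation}

\subsection{Cubic conserved currents}

We need one algebraic property of the free fermions. Let $\Pi\subset\mathbb R^{1,4}$ be a three-dimensional subspace of Lorentzian signature.

\medskip
\noindent\emph{Lemma. Let $J^a$ be totally antisymmetric trilinear forms on $\WW$. Suppose that $p_aJ^a(u,\cdot,\cdot)=0$ for all null $p\in\Pi$ and all $u\in\ker K(p)$. Then $r_aJ^a=0$ for all $r\in\Pi$.}

\medskip
We first show that the kernels $\ker K(p)$ for any three distinct null directions in $\Pi$ span $\WW$. Three such directions are linearly independent. For two of them, $\gamma_p\gamma_q+\gamma_q\gamma_p=2p\cdot q\ne0$ shows that $\ker\gamma_p$ and $\ker\gamma_q$ span all spinors. This settles the $\chi$ components.

For the gravitino, the pure gauge modes $\psi_a=p_a\eta$ span all $\psi_a$ with vector index in $\Pi$. Take unit vectors $z\perp\Pi$ and $m\in\Pi$ with $m\cdot p=0$, and put
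\begin{equation}
\psi_a=z_a\eta-m_a\gamma_m\gamma_z\eta,\qquad\gamma_p\eta=0 .
\end{equation}
This obeys $\gamma^a\psi_a=p^a\psi_a=\gamma_p\psi_a=0$, so it lies in $\ker K(p)$. Modulo the components along $\Pi$ it equals $z_a\eta$. As $z$, $p$ and $\eta$ vary we obtain all the remaining components.

Now choose three disjoint triples of null directions in $\Pi$. Take $p_s$ from the $s$-th triple and $u_s\in\ker K(p_s)$, for $s=1,2,3$. By antisymmetry, $p_{sa}J^a(u_1,u_2,u_3)=0$ for each $s$. The $p_s$ form a basis of $\Pi$, so $r_aJ^a(u_1,u_2,u_3)=0$ for all $r\in\Pi$. In each slot the allowed $u_s$ span $\WW$, and the lemma follows.

\subsection{Cancellation of the cubic terms}

Take $\phi_1$ purely fermionic and $\e$ constant. By \eqref{O5} the left hand side of \eqref{ward} has no term of order $\lambda^3$. On the right hand side, to leading order, $L_\xi f=\xi^b\dt_bf$ and $e_a{}^\mu L_\xi e_\mu{}^b=\dt_a\xi^b$, while the $Z$ term is of higher order. Since $\xi$ is arbitrary, every free solution obeys
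\begin{equation}
T(\e;f,f;\dt_bf)=3\,U^a{}_b(\e;f,f,\dt_af).
\end{equation}
Insert $f=f_0+(p\cdot x)u$ with $u\in\ker K(p)$, set $x=0$ and polarise in $f_0$. For all $u_1,u_2\in\WW$ this gives
\begin{equation}\label{TU}
p_b\,T(\e;u_1,u_2;u)=3\,p_aU^a{}_b(\e;u_1,u_2,u).
\end{equation}

Let $z$ be a spacelike vector and $\Pi\subset z^\perp$. By \eqref{TU}, the lemma applies to $J^a=U^a{}_bz^b$. Every vector $r\perp z$ lies in such a $\Pi$, so $r_aU^a{}_bz^b=0$ whenever $r\perp z$. Thus every spacelike vector is an eigenvector of the matrix $U^a{}_b$, which forces
\begin{equation}
U^a{}_b=\delta^a_b\,U_0 .
\end{equation}
The kernels $\ker K(p)$ span $\WW$, so \eqref{TU} now gives $T=3U_0$ on all of $\WW$.

Next apply \eqref{cov} to a Lorentz rotation $\sigma$. Since $\sigma^a{}_a=0$, it gives $U_0(\e;f,f,\sigma f)=0$. But $U_0$ is Lorentz invariant, so
\begin{equation}
U_0(\sigma\e;f,f,f)=-3\,U_0(\e;f,f,\sigma f)=0 .
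\end{equation}
The matrices $\gamma_{ab}$ are invertible. Hence $U_0=0$, and $T=U=0$.

Only $Z$ remains. By \eqref{cov} for $\mathfrak{usp}(8)$, it depends only on the coset part of $v_\V$. The Ward identity becomes the pointwise relation
\begin{equation}
\delta_\e\big(e\,o_{5\,\mu}\big)=e\,Z(\e;f,f,f;P_\mu).
\end{equation}
For linear $\e$, order $\lambda^3$ shows that $o_5$ does not contain $\psi_a$. For constant $\e$, order $\lambda^4$ then gives
\begin{equation}
4\,o_{5\,\mu}(\chi,\chi,\chi,\Phi\cdot\e)=Z(\e;f,f,f;P_\mu)
\end{equation}
for arbitrary $f$, $P$ and $\F$. Set $P=0$. The values $\F\cdot\e$ span all $\chi$, so $o_5=0$. Restoring $P$ gives $Z=0$.

Thus $T$, $U$ and $Z$ vanish for every value of $\V$ and every null $n$. These are algebraic tensors, so $\R_\e=0$ for all configurations, on or off shell. This proves \eqref{main}.

\subsection{Uniqueness}

Let $\tilde L_4$ and $\tilde C$ be the differences between two completions. For $\dt_M=0$ they obey
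\begin{equation}\label{uniq}
\delta_0\tilde S_4+\tilde\delta_2S_2=0 .
\end{equation}
Take the bosons in a vacuum. For fermions that solve the free equation the second term vanishes, so the cubic current $J^a=\dt\tilde L_4/\dt\psi_a$ is conserved. On the solutions $f_0+(p\cdot x)u$, conservation is the hypothesis of the lemma for every $\Pi$. Hence $J^a=0$, and $\tilde L_4$ depends only on $\chi$.

For arbitrary fermions in the vacuum, \eqref{uniq} now states that $\tilde C(\e;f,f)$ has zero pairing with $K^a\dt_af$. The latter takes arbitrary values at a point, so $\tilde C=0$. What is left of \eqref{uniq} for general bosons is $\tilde L_4(\chi,\chi,\chi,\Phi\cdot\e)=0$, and so $\tilde L_4=0$.

This argument assumed no covariance. The invariance of the tensors in (III) therefore follows from the mere existence of a completion in five dimensions.

\section{Outlook}

We have shown that \eqref{L02} and \eqref{L4} together form a complete, exactly supersymmetric and manifestly $E_{6(6)}$ covariant Lagrangian. The same quartic terms serve the $GL(6)$ and the $GL(5)\times SL(2)$ solutions of the section constraint. By uniqueness, any rewriting of eleven-dimensional or Type IIB supergravity that reproduces \eqref{L02} and \eqref{susy} must also reproduce these terms. The explicit dictionary for the fermions has not been derived here.

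The result carries over to generalised Scherk--Schwarz reductions \cite{HSKK}. There $e_\mu{}^a$ scales as $\varrho^{-1}$ and $f$ as $\varrho^{1/2}$, for a function $\varrho(\XX)$. The twist matrix does not appear in $\L_4$, which scales as $\varrho^{-3}$, like the Einstein--Hilbert term. Hence any such ansatz that is consistent for $\L_0+\L_2$ is consistent for the complete theory. Moreover, \eqref{main} holds off the section. For twists that violate the section constraint, supersymmetry therefore imposes no condition beyond the one at lowest order in the fermions.

The proof does not cover the other two theories with known fermionic couplings. The $E_{7(7)}$ theory is formulated with a pseudo-action. For $E_{8(8)}$ the external space-time is three-dimensional, and there is no direction orthogonal to $\Pi$. It would be interesting to adapt the Ward identity \eqref{ward} to these cases.

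\end{document}
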